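\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\T}{\mathbb S}

\begin{document}

\title[Wave breaking for a generalized $\mu$-Camassa-Holm equation]
{A short proof of wave breaking for a generalized $\mu$-Camassa-Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The subject of this paper is the wave-breaking theorem of Qu, Fu and Liu for the $\mu$-Camassa-Holm equation with mixed quadratic and cubic nonlinearities. It is shown that the Jacobian of the characteristic flow is an explicit function of the time integral of the slope. The theorem, with its original bound on the breaking time, then follows from the positivity of this Jacobian and one Riccati inequality. No approximation by smoother solutions or division into cases is needed, and the momentum has to be positive at one point only. The same variables give short proofs of the local well-posedness and of the blow-up scenario.
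\end{abstract}

\maketitle

\section{Introduction}

We study the breakdown of periodic solutions of the integrable equation
\begin{equation}\label{eq}
m_t+k_1\big((2\mu(u)u-u_x^2)m\big)_x+k_2(2mu_x+um_x)=0,
\end{equation}
where $k_1,k_2$ are real constants, $x\in\T=\mathbb R/\mathbb Z$, and
\[
m=\mu(u)-u_{xx},\qquad \mu(u)=\int_{\T}u(t,x)\,dx.
\]
It was proposed by Qu, Fu and Liu \cite{qfl}. The choice $(k_1,k_2)=(0,1)$ gives the $\mu$-version \cite{klm} of the Camassa-Holm (CH) equation \cite{ch}, and the choice $(1,0)$ gives the $\mu$-version of the modified CH equation \cite{or}
\begin{equation}\label{mch}
m_t+\big((u^2-u_x^2)m\big)_x=0,\qquad m=u-u_{xx}.
\end{equation}

The two nonlinearities behave differently. Solutions of the CH equation with positive momentum $m$ are global \cite{con}, whereas those of \eqref{mch} may break \cite{gloq}. The main wave-breaking result for the mixed equation is \cite[Theorem 7.2]{qfl}. It says that when the cubic term dominates, a sufficiently negative initial slope at a point of positive momentum forces blow-up by an explicit time.

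The proof in \cite{qfl} first reduces to smoother data, which relies on a well-posedness theory built by the viscosity method and on a blow-up criterion proved by induction on the Sobolev index. It then computes evolution equations for $mu_x$ and for
\[
\Gamma=(k_1m+k_2)u_x,
\]
uses the persistence of the sign of $m$ to reach a second-order inequality for $1/m$, and treats two cases. We know of no later proof of this theorem. The scheme of evolving the whole blow-up quantity has remained in use for related models, see \cite{qyg}. For equations of the type \eqref{mch}, Chen, Liu, Qu and Zhang \cite{clqz} and Chen, Guo, Liu and Qu \cite{cglq} instead follow $u_x$ and $m$ separately along characteristics.

Our aim is to deduce the theorem from the fact that characteristics of a strong solution cannot collide. If $q$ is the characteristic flow and $\theta=\int_0^t u_x(\tau,q)\,d\tau$, then
\begin{equation}\label{key}
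k_2\,q_x=(k_1m_0+k_2)e^{k_2\theta}-k_1m_0e^{-k_2\theta}.
\end{equation}
Where $m_0>0$, the inequality $q_x>0$ is therefore a fixed lower bound for $\theta$. A Riccati inequality for the slope drives $\theta$ down to this bound no later than the time given in \cite{qfl}. This proves Theorem \ref{main}, which contains \cite[Theorem 7.2]{qfl} and drops its hypothesis that $m_0\ge0$ everywhere. The argument uses only two space derivatives of $u$, so it applies directly to every strong solution. The equations for $mu_x$ and $\Gamma$ are never needed.

The closest precedent is the work of Gao and Liu \cite{gl}, who study \eqref{mch} on the line through the identity $q_x=1+2m_0\theta$ and describe blow-up as a collision of characteristics. Formula \eqref{key} is the analogue of their identity for \eqref{eq}. When $k_1=0$, the relations behind it reduce to the familiar law $m(t,q)q_x^2=m_0$ \cite{con,klm}. The equation for the slope already appears in \cite{qfl}, with a longer derivation, and our final linear inequality is equivalent to the one found there (Remark \ref{rem-w}). What is new is the route to that inequality.

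The paper is arranged as follows. Section 2 derives the slope equation and \eqref{key}. Section 3 constructs the maximal solution and shows that a finite lifespan makes $\Gamma$ unbounded below, so that no result of \cite{qfl} has to be quoted. Wave breaking is proved in Section 4. The bound on the breaking time depends on Section 2 alone.

\section{Conservation laws and characteristics}

Function spaces and integrals without limits are taken over $\T$. Throughout, $s>5/2$.

\begin{definition}
A strong solution on $[0,T)$ with initial value $u_0\in H^s$ is a function $u\in C([0,T);H^s)\cap C^1([0,T);H^{s-1})$ with $u(0)=u_0$ that satisfies \eqref{eq} in the sense of distributions.
\end{definition}

By the Sobolev embedding, $u$ and $u_x$ are then $C^1$ functions of $(t,x)$. We set
\begin{gather*}
\mu_0=\mu(u_0),\qquad \mu_1=\|u_0'\|_{L^2},\qquad m_0=\mu_0-u_0'',\\
a=k_1\mu_0+\tfrac12k_2,\qquad \beta=(2a+k_2)\mu_0,\qquad V=2au-k_1u_x^2.
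\end{gather*}

The first lemma comes from integrating \eqref{eq} once in $x$. The bound on $u-\mu_0$ is known, see \cite{flq}.

\begin{lemma}\label{lem-slope}
A strong solution satisfies $\mu(u)=\mu_0$, $\|u_x\|_{L^2}=\mu_1$, $|u-\mu_0|\le\mu_1/\sqrt{12}$, and
\begin{equation}\label{slope}
u_{xt}+Vu_{xx}=\beta(u-\mu_0)-a(u_x^2+\mu_1^2).
\end{equation}
\end{lemma}

\begin{proof}
Since $2mu_x+um_x=\big(um+\mu(u)u-\frac12u_x^2\big)_x$, equation \eqref{eq} expresses $m_t$ as an $x$-derivative. Hence $\mu(u)=\int m$ is constant. For a function with $\mu(u)\equiv\mu_0$, equation \eqref{eq} reads $u_{xxt}=\big(Vm+k_2\mu_0u-\frac12k_2u_x^2\big)_x$, which is equivalent to
\begin{equation}\label{once}
u_{xt}+Vu_{xx}=\beta u-au_x^2+c(t)
\end{equation}
for some function $c(t)$. Multiply \eqref{once} by $u_x$ and integrate. As $\int Vu_xu_{xx}=-a\int u_x^3$, we get $\frac{d}{dt}\int u_x^2=0$. Next integrate \eqref{once} itself. As $\int Vu_{xx}=-2a\mu_1^2$, we get $c=-\beta\mu_0-a\mu_1^2$, which gives \eqref{slope}. Finally, apply the Cauchy-Schwarz inequality to
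\[
u(t,x)-\mu_0=\int_0^1\big(y-\tfrac12\big)u_x(t,x+y)\,dy.\qedhere
\]
\end{proof}

Define the characteristics by $q_t=V(t,q)$, $q(0,x)=x$. Since $V$ is $C^1$ and periodic, $q$ is $C^1$ on $[0,T)\times\mathbb R$, $q-x$ is periodic, and
\begin{equation}\label{pos}
q_x=\exp\int_0^tV_x(\tau,q(\tau,x))\,d\tau>0.
\end{equation}
Put
\[
U=u(t,q),\qquad p=u_x(t,q),\qquad \theta=\int_0^tp(\tau,x)\,d\tau.
\]
By \eqref{slope} and the chain rule,
\begin{equation}\label{lag}
q_t=2aU-k_1p^2,\qquad p_t=\beta(U-\mu_0)-a(p^2+\mu_1^2),\qquad U_x=pq_x.
\end{equation}

\begin{lemma}\label{lem-jac}
For a strong solution, the function $M=m(t,q)q_x=\mu_0q_x-p_x$ satisfies
\begin{equation}\label{two}
M=m_0e^{-k_2\theta},\qquad k_1M+k_2q_x=(k_1m_0+k_2)e^{k_2\theta}.
\end{equation}
In particular, \eqref{key} holds.
\end{lemma}

\begin{proof}
The right sides of the first two equations in \eqref{lag} are $C^1$. We may therefore differentiate these equations, in their time-integrated form, with respect to $x$:
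\[
\partial_tq_x=p\,(2aq_x-2k_1p_x),\qquad \partial_tp_x=p\,(\beta q_x-2ap_x).
\]
Since $2a=2k_1\mu_0+k_2$ and $\beta=2a\mu_0+k_2\mu_0$, this says
\[
\partial_tq_x=p\,(k_2q_x+2k_1M),\qquad \partial_tM=-k_2pM.
\]
Hence $\partial_t(k_1M+k_2q_x)=k_2p\,(k_1M+k_2q_x)$. Integrating from $t=0$, where $q_x=1$ and $M=m_0$, gives \eqref{two}.
\end{proof}

\section{The local well-posedness and the blow-up scenario}

In this section we read \eqref{lag} as an ordinary differential equation in a Banach space. This is the method of Ebin and Marsden \cite{em}; see \cite{klm,gl} for related equations, and \cite{hr} for the use of extra unknowns tied by a propagated constraint. It recovers Theorems 5.1, 6.1 and 6.2 of \cite{qfl}. We use two general facts about Sobolev spaces.

\begin{itemize}
\item[(A)] \cite[Chapter 2]{bcd} For $\sigma>0$,
\[
\|fg\|_{H^\sigma}\le C_\sigma\big(\|f\|_{L^\infty}\|g\|_{H^\sigma}+\|f\|_{H^\sigma}\|g\|_{L^\infty}\big).
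\]
\item[(B)] \cite[Theorem 1.2 and Appendix B]{ikt} For $r>3/2$, the orientation-preserving $C^1$ diffeomorphisms of $\T$ of class $H^r$ form a topological group $\mathcal D^r$, and composition $H^r\times\mathcal D^r\to H^r$ is continuous.
\end{itemize}

\begin{theorem}\label{lwp}
Each $u_0\in H^s$ generates a unique maximal strong solution. Its lifespan $T^*$ has a positive lower bound depending only on $\|u_0\|_{H^s}$. For $T<T^*$, the solution depends continuously on $u_0$ in $C([0,T];H^s)\cap C^1([0,T];H^{s-1})$.
\end{theorem}

\begin{proof}
Let $X$ be $H^{s-1}$ or $C^1$. Given $(\zeta,p)\in X^2$, put $q=x+\zeta$ and $I=\int pq_x$. Let $W$ be the primitive of $pq_x-I$ with mean zero, and define $U=\mu_0+W-\int Wq_x$. As $\int q_x=1$, this is the only periodic function with
\[
U_x=pq_x-I,\qquad \int Uq_x=\mu_0.
\]
Because $H^{s-2}$, $C^0$ and $X$ are algebras, the right side of
\begin{equation}\label{ode}
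\zeta_t=2aU-k_1p^2,\qquad p_t=\beta(U-\mu_0)-a\Big(p^2+\int p^2q_x\Big)
\end{equation}
is a continuous polynomial map of $X^2$ into itself. In particular it is Lipschitz on bounded sets. So \eqref{ode} has a unique maximal solution in $X^2$ with initial value $(0,u_0')$.

By \eqref{lag} and Lemma \ref{lem-slope}, every strong solution yields a solution of \eqref{ode} with $X=C^1$, from which it is recovered as $u=U\circ q^{-1}$. This proves uniqueness.

For existence, take the solution with $X=H^{s-1}$. It satisfies $I(0)=0$ and
\[
I'=\int(p_tq_x+pq_{xt})=-2a\int p^2q_x+2a\int p\,(pq_x-I)=-2aI\int p,
\]
so $I\equiv0$. On any interval $[0,T)$ on which $q_x>0$, set $u=U\circ q^{-1}$. Then $\mu(u)=\mu_0$ and $u_x=p\circ q^{-1}$. Hence $u(0)=u_0$, and $u\in C([0,T);H^s)$ by (B). Moreover $u_x$ is $C^1$ in $(t,x)$, and the chain rule turns \eqref{ode} into \eqref{once} with $c=-\beta\mu_0-a\int u_x^2$. This gives $u_{xt}\in C([0,T);H^{s-2})$, so $u$ is a strong solution.

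By Picard's theorem, $(\zeta,p)$ exists with $q_x\ge\frac12$ for a time depending only on $\|u_0\|_{H^s}$. It also depends continuously on $(t,u_0',\mu_0)$ throughout its interval of existence, and the same holds for $(u,u_t)\in H^s\times H^{s-1}$ by (B) and \eqref{once}. Covering $[0,T]$ by finitely many short intervals gives the last assertion.
\end{proof}

\begin{theorem}\label{scenario}
If $T^*<\infty$, then $m$ is unbounded on $[0,T^*)\times\T$, and
\begin{equation}\label{break}
\liminf_{t\uparrow T^*}\,\inf_{x\in\T}\Gamma(t,x)=-\infty,\qquad
\int_0^{T^*}\|m(t)\|_{L^\infty}^2\,dt=\infty.
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $m$ is bounded. Then so are $u_{xx}$, $u_x$, $V$ and $V_x$. By \eqref{pos}, $q_x$ stays between two positive constants, and so $(\zeta,p)$ is bounded in $C^1\times C^1$ on $[0,T^*)$. By (A) with $\sigma=s-2$ and $\sigma=s-1$, the $H^{s-1}$ norm of the right side of \eqref{ode} is then at most $C(1+\|\zeta\|_{H^{s-1}}+\|p\|_{H^{s-1}})$ for $t<T^*$. Gronwall's inequality shows that the $H^{s-1}$ solution of \eqref{ode} continues past $T^*$, and $q_x$ remains positive for a while by continuity. This extends $u$ beyond $T^*$, which is impossible.

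Since $V_x+k_2u_x=2\Gamma$, formulas \eqref{pos} and \eqref{two} give
\[
m(t,q)=m_0\exp\Big(-2\int_0^t\Gamma(\tau,q(\tau,x))\,d\tau\Big).
\]
Also $|\Gamma|\le C(1+\|m\|_{L^\infty}^2)$. Thus $m$ would be bounded if either part of \eqref{break} failed.
\end{proof}

\section{Wave-breaking mechanism}

We now prove the main result. The two constants used in \cite{qfl} are
\begin{align*}
C_1&=\tfrac32k_2-k_1\mu_0=2k_2-a,\\
C_2&=k_1\mu_0\mu_1\big(\tfrac{\sqrt3}{3}\mu_0-\mu_1\big)
+k_2\mu_1\big(\tfrac{\sqrt3}{3}\mu_0-\tfrac12\mu_1\big)
=\frac{\beta\mu_1}{\sqrt{12}}-a\mu_1^2.
\end{align*}

\begin{theorem}\label{main}
Let $k_1,k_2>0$ and $u_0\in H^s$, $s>5/2$, with $C_1\le0$ and $C_2>0$. Put $b=(2k_2C_2)^{-1/2}$, and suppose that at some $x_0\in\T$
\[
m_0(x_0)>0,\qquad u_0'(x_0)\le-\frac1{2bk_2}.
\]
Then the solution breaks in the sense of \eqref{break} at a time
\begin{equation}\label{time}
T^*\le t^*=b\,\ln\frac{1+\lambda}{\rho+\sqrt{\rho^2+\lambda^2-1}},
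\end{equation}
where
\[
\lambda=-2bk_2u_0'(x_0)\ge1,\qquad
\rho=\frac{k_1m_0(x_0)}{k_1m_0(x_0)+k_2}\in(0,1).
\]
\end{theorem}

\begin{proof}
Let $w(t)=e^{2k_2\theta(t,x_0)}$ for $0\le t<T^*$. By \eqref{key}, the inequality $q_x(t,x_0)>0$ says exactly that $w(t)>\rho$.

Since $C_1\le0$, we have $\mu_0>0$ and so $\beta>0$. Thus \eqref{lag} and Lemma \ref{lem-slope} give $p_t\le C_2-ap^2$, and
\begin{equation}\label{lin}
w''=2k_2(p_t+2k_2p^2)w\le2k_2(C_2+C_1p^2)w\le b^{-2}w.
\end{equation}
Also $w(0)=1$ and $w'(0)=-\lambda/b$. With $\varphi(t)=\cosh(t/b)-\lambda\sinh(t/b)$, variation of constants yields
\[
\rho<w(t)=\varphi(t)+b\int_0^t\sinh\Big(\frac{t-\tau}{b}\Big)\,(w''-b^{-2}w)(\tau)\,d\tau\le\varphi(t)
\]
for all $t\in[0,T^*)$. On the other hand, $y=e^{-t^*/b}$ is the root in $(0,1)$ of
\[
(1+\lambda)y^2-2\rho y+(1-\lambda)=0,
\]
which means that $t^*>0$ and $\varphi(t^*)=\rho$. Hence $T^*\le t^*$, and \eqref{break} follows from Theorem \ref{scenario}.
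\end{proof}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 7.2]{qfl} with the same time bounds. That theorem assumes in addition that $m_0\ge0$ on $\T$, and it has two cases. Case (1) is $\lambda=1$, where \eqref{time} becomes the value given there,
\[
t^*=b\ln\frac1\rho=b\ln\Big(1+\frac{k_2}{k_1m_0(x_0)}\Big).
\]
Case (2) assumes $\lambda>1$ and one further inequality. With $n_0=1/m_0(x_0)$ and $n_\tau=2b(k_1+k_2n_0)u_0'(x_0)$, its bound is
\[
b\ln\frac{\frac{k_1}{k_2}-\sqrt{n_\tau^2-n_0^2-2\frac{k_1}{k_2}n_0}}{n_0+n_\tau+\frac{k_1}{k_2}}.
\]
Put $N=n_0+k_1/k_2$. Then $k_1/k_2=\rho N$ and $n_\tau=-\lambda N$, so the fraction equals
\[
\frac{\sqrt{\rho^2+\lambda^2-1}-\rho}{\lambda-1}
=\frac{1+\lambda}{\rho+\sqrt{\rho^2+\lambda^2-1}},
\]
in agreement with \eqref{time}.
\end{remark}

\begin{remark}\label{rem-w}
Dividing the two identities in \eqref{two} shows that $w$ is a constant multiple of $k_1+k_2/m(t,q(t,x_0))$. So \eqref{lin} is equivalent to the inequality for $1/m$ that is obtained in \cite{qfl} from the evolution equation of $\Gamma$. Here it arises as the classical linearization of a Riccati inequality.
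\end{remark}

\begin{remark}
The condition $C_1\le0$ can be replaced by $\mu_0>0$ if one works with $e^{a\theta}$ instead. This function exceeds $\rho^{a/(2k_2)}$ and satisfies $w''\le aC_2w$. The same proof then gives blow-up whenever $k_1,k_2,\mu_0,C_2>0$ and
\[
m_0(x_0)>0,\qquad u_0'(x_0)\le-\sqrt{C_2/a}.
\]
The bound \eqref{time} holds with $b$, $\lambda$ and $\rho$ replaced by $(aC_2)^{-1/2}$, $-u_0'(x_0)\sqrt{a/C_2}$ and $\rho^{a/(2k_2)}$. This slope threshold is the one in \cite[Theorem 7.3]{qfl}, where $m_0$ is assumed positive everywhere.
\end{remark}

\end{document}
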